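\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\newtheorem{dfn}[thm]{\scshape{Definition}}

\newcommand\M{{\mathcal M}}
\newcommand\T{{\mathcal T}}
\newcommand\N{{\mathbb N}}
\newcommand\LL{{\mathcal L}}
\newcommand\co[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}

\title{Groups of tree isometries with a regular language of portraits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Groups acting on trees, branched groups, contracting groups, regular tree languages, sofic tree shifts}
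\subjclass[2020]{20E08, 68Q45, 20F10, 37B10}

\begin{document}

\begin{abstract}
Bartholdi and Noce proved that a closed, recurrent, self-similar, level-transitive group of tree isometries is regularly branched exactly when its portraits form a regular tree language. We show that regularity forces branching without closedness or recurrence. We then characterize regularity for all level-transitive groups, self-similar or not, that have a closed subgroup of countable index. In particular, a countable level-transitive self-similar group has regular portraits if and only if it is contracting and regularly branched. Level-transitivity cannot be omitted: there are sofic tree shift groups that are not of finite type.
\end{abstract}

\maketitle

\section{Introduction}
A group of isometries of a rooted tree can be viewed as a set of labelled trees, and so as a formal language. This paper determines, for a large class of groups, what it means algebraically for that language to be recognized by a finite automaton.

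\subsection{Regular languages}
Fix a finite set $X$ with at least two elements, and let $\T=X^*$ be the rooted tree of finite words over $X$. A \emph{tree language} is a set of labellings of $\T$ by a finite alphabet. It is \emph{regular} if it is recognized by a Muller tree automaton. By Rabin's theorem~\cite{Rabin69}, this is the same as being definable in monadic second-order logic.

Symbolic dynamics provides two smaller classes. \emph{Sofic tree shifts} are recognized by automata with no initial or acceptance condition, and \emph{tree shifts of finite type} are defined by finitely many forbidden patterns. A group structure tends to collapse such hierarchies: Kitchens~\cite{Kitchens} proved that every one-dimensional group shift is of finite type.

\subsection{Self-similar groups}
An isometry $g$ of $\T$ induces, below each vertex $v$, an isometry $g@v$ called its \emph{state} at $v$. The \emph{portrait} of $g$ records at $v$ the permutation of $X$ induced by $g@v$. We call a group $G\le\Aut\T$ \emph{regular} if its portraits form a regular language.

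The group $G$ is \emph{self-similar} if it contains the states of its elements. It is \emph{recurrent} if, in addition, $g\mapsto g@v$ maps the stabilizer of each vertex $v$ onto $G$. It is \emph{regularly branched} if it has a subgroup $K$ of finite index containing the product $K^X$ of copies of $K$ acting below the vertices of the first level. A self-similar group is \emph{contracting} if one finite subset contains $g@v$, for each $g\in G$, at all but finitely many $v$.

Grigorchuk~\cite{Grigorchuk} and \v{S}uni\'c~\cite{Sunic} identified the closed self-similar regularly branched groups with the groups whose portraits form a shift of finite type. Our starting point is the following pair of theorems of Bartholdi and Noce~\cite[Theorems A and B]{BN}:
\begin{itemize}
\item a closed, recurrent, level-transitive self-similar group is regular if and only if it is regularly branched;
\item a contracting regularly branched group is regular.
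\end{itemize}

The other results we know that lead to regular branching also assume a form of recurrence. Penland and \v{S}uni\'c~\cite[Theorem A]{PS} proved that a sofic tree shift group is of finite type if it is normalized by a recurrent level-transitive group; see~\cite{GS} for an application. They left open whether some sofic tree shift group fails to be of finite type. Fari\~na-Asategui~\cite[\S3]{FA} proved that a closed self-similar branch group is regularly branched if and only if it is recurrent up to finite index. He also constructed closed self-similar branch groups that are not regularly branched.

\subsection{Main results and their consequences}
Our first result removes both closedness and recurrence from the passage from automata to groups.

\begin{theorem}[see Theorem~\ref{thm1}]\label{thmA}
Every regular, level-transitive, self-similar subgroup of $\Aut\T$ is regularly branched.
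\end{theorem}

Instead of being level-transitive, the group may be merely normalized by a level-transitive self-similar group. For groups of tree isometries, this also removes recurrence from the theorem of Penland and \v{S}uni\'c.

A converse needs some contraction. Call $G$ \emph{almost closed} if it has a subgroup $U$ of at most countable index that is closed in $\Aut\T$. This covers closed groups ($U=G$) and countable groups ($U=1$). An almost closed self-similar group is \emph{compactly contracting} if it satisfies the definition of a contracting group with the finite set replaced by a finite union of cosets of $U$.

\begin{theorem}[see Theorem~\ref{thm2}]\label{thmB}
An almost closed, level-transitive, self-similar group is regular if and only if it is regularly branched and compactly contracting.
\end{theorem}

Self-similarity can be removed as well. It reappears after a finite-state change of coordinates.

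\begin{theorem}[= Theorem~\ref{thm3}]\label{thmC}
An almost closed level-transitive group $G\le\Aut\T$ is regular if and only if there are an integer $m\ge1$ and a finite-state $c\in\Aut\T$ such that, on the tree $(X^m)^*$, the group $c^{-1}Gc$ is regularly branched and has finite index in a compactly contracting self-similar group.
\end{theorem}

Both $m$ and $c$ are needed, see Example~\ref{ex:mc}. The next result shows exactly on which trees Theorem~\ref{thmA} holds without level-transitivity, and supplies the example missing in~\cite{PS}.

\begin{theorem}[= Theorem~\ref{thm4}]\label{thmD}
If $\#X=2$, every regular self-similar group is regularly branched. If $\#X\ge3$, then for each $n$ there is a closed self-similar group, transitive on $X^n$, which is a sofic tree shift but is neither regularly branched nor of finite type.
\end{theorem}

The two extreme cases of Theorem~\ref{thmB} give the first theorem of~\cite{BN} without recurrence, and a converse to the second.

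\begin{corollary}\label{corE}
Let $G$ be level-transitive and self-similar. If $G$ is closed, then being regular, sofic, of finite type and regularly branched are equivalent for $G$. If $G$ is countable, then it is regular if and only if it is contracting and regularly branched.
\end{corollary}

\begin{corollary}\label{corF}
It is decidable whether a given Muller tree automaton recognizes a level-transitive, self-similar, regularly branched group. If it does, one can compute an automaton for the largest branching subgroup, and the index of that subgroup.
\end{corollary}

For groups that are not almost closed we obtain only necessary conditions for regularity.

Section~\ref{sec:groups} collects the group-theoretic tools and Section~\ref{sec:automata} those concerning automata. The theorems and their corollaries are proved in Section~\ref{sec:main}.

\section{Branched groups}\label{sec:groups}
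We mostly keep the notation of~\cite{BN}, and refer to~\cite{Nek} for background. ``Almost all'' means all but finitely many, and ``countable'' includes finite.

\subsection{Groups of isometries of rooted trees}
Isometries act on the left, and states are defined by $g(vw)=g(v)\,(g@v)(w)$. We write $\sigma_g\in\Sym(X)$ for the action of $g$ on $X$, and identify $g$ with its portrait $v\mapsto\sigma_{g@v}$. This makes $\Aut\T=\Sym(X)^{X^*}$ a compact metrizable group, and ``closed'' always refers to this ambient space. An isometry is \emph{finite-state} if it has finitely many states.

We write $v*h$ for the isometry with state $h$ at $v$ and trivial labels outside $vX^*$. Then
\begin{equation}\label{eq:basic}
(gh)@v=(g@h(v))(h@v),\qquad g(v*h)g^{-1}=g(v)*\bigl((g@v)h(g@v)^{-1}\bigr).
\end{equation}
The pointwise stabilizer of $X^n$ in $G$ is denoted by $\St_G(n)$, and $G$ is \emph{level-transitive} if it is transitive on every $X^n$.

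\begin{dfn}[Projections]
For $G\le\Aut\T$ and $v\in X^*$, put
\[P_v(G)=\{g@v: g\in G,\ g(v)=v\},\qquad R_v(G)=\{h\in\Aut\T: v*h\in G\}.\]
\end{dfn}

The group $R_v(G)$ is normal in $P_v(G)$, and $P_{uv}(G)=P_v(P_u(G))$. If $H\le G$ then $[P_v(G):P_v(H)]\le[G:H]$. If $G$ is closed, or level-transitive, then so is $P_v(G)$. Finally,
\begin{equation}\label{eq:conj}
P_{s(v)}(sGs^{-1})=(s@v)P_v(G)(s@v)^{-1}\qquad\text{for all }s\in\Aut\T.
\end{equation}

\begin{dfn}[Virtually recurrent groups]
A self-similar group $G$ is \emph{virtually recurrent} if $P_x(G)$ has finite index in $G$ for all $x\in X$.
\end{dfn}

These groups are called `virtually' fractal in~\cite{FA}. By induction on $|v|$, every $P_v(G)$ then has finite index in $G$.

\subsection{Branching subgroups}
For $K\le\Aut\T$ put $K^X=\prod_{x\in X}x*K$.

\begin{dfn}[Regularly branched groups]
A group $K$ is \emph{branching} if $K^X\le K$. A group is \emph{regularly branched} if it has a branching subgroup of finite index.
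\end{dfn}

As in~\cite{BN}, transitivity is not part of this definition. Every group $G$ has a largest branching subgroup, namely
\[K(G)=\bigcap_{v\in X^*}R_v(G);\]
compare~\cite{BSZ}. Since $K(G)\le P_x(G)$, a regularly branched self-similar group is virtually recurrent. We shall often use that, for $K$ branching and $g,h\in\Aut\T$,
\begin{equation}\label{eq:glue}
\sigma_h=\sigma_g\ \text{ and }\ h@x\in(g@x)K\text{ for all }x\in X\quad\Longrightarrow\quad h\in gK.
\end{equation}
Indeed, the hypothesis says that $g^{-1}h\in K^X$.

\subsection{Almost closed groups}
In this subsection $G$ has a closed subgroup $U$ of countable index. A subset of $G$ is \emph{bounded} if finitely many left cosets of $U$ cover it.

\begin{lem}\label{lem:bounded}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $C\le G$ is closed, then $C\cap U$ is open in $C$, so $C$ is bounded. Boundedness does not depend on $U$, and is preserved by products and inverses.
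\item If $G$ is regularly branched, then $\St_U(n)$ is branching for some $n$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The compact group $C$ is a countable union of cosets of the closed subgroup $C\cap U$, which is therefore open by Baire's theorem. The other claims follow by taking for $C$ another choice of $U$, or a $G$-conjugate of $U$.

(ii) Having finite index, $K(G)$ is the intersection of finitely many of the groups $G\cap R_v(G)$. The set $G$ is $F_\sigma$, hence so are its continuous preimages $R_v(G)$. Thus $K(G)\cap U$ is an $F_\sigma$ subgroup of finite index in $U$. By Baire's theorem it is open in $U$, so it contains some $\St_U(j)$. Now $\St_U(j)^X$ is a closed subgroup of $G$, and (i) gives $n\ge j$ with $\St_U(n)^X\le U$. Therefore $\St_U(n)^X\le\St_U(n)$.
\end{proof}

The bounded sets are thus the relatively compact sets for the locally compact group topology on $G$ in which $U$ is a compact open subgroup.

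\begin{dfn}[Compactly contracting groups]
An almost closed self-similar group $G$ is \emph{compactly contracting} if there is a bounded set $N\subseteq G$ such that each $g\in G$ satisfies $g@v\in N$ for almost all $v$.
\end{dfn}

The condition is automatic for closed groups, and is ordinary contraction for countable groups. An example of neither kind is the group, considered in~\cite[\S3]{PS}, of isometries with almost all labels in a given proper non-trivial subgroup of $\Sym(X)$.

We need contraction to be uniform on bounded sets, in a slightly more general setting. A \emph{cocycle} on $G$ is a map $G\times X^*\to G$, $(g,v)\mapsto g\co v$, which is continuous in $g$ for the topology of $\Aut\T$ and satisfies $(gh)\co v=g\co{h(v)}\,h\co v$. If $G$ is self-similar, then $g@v$ is a cocycle.

\begin{lem}\label{lem:uniform}
Consider a cocycle on $G$.
\begin{enumerate}[label=(\roman*)]
\item If $B$ is bounded, then so is $B\co v$ for each $v$.
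\item Suppose there is a bounded $N_0$ such that each $g\in G$ satisfies $g\co v\in N_0$ for almost all $v$. Then there is a bounded $N$ such that each bounded $B$ satisfies $B\co v\subseteq N$ for almost all $v$. In particular $\bigcup_vB\co v$ is bounded.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $U_v$ be the stabilizer of $v$ in $U$. Then $U_v\co v$ is a compact subgroup of $G$, hence bounded. Finitely many cosets $fU_v$ cover $B$, and $(fU_v)\co v=f\co v\,U_v\co v$.

(ii) Enlarge $N_0$ to a finite union of cosets of $U$, so that it is closed. The closed sets
\[A_n=\{u\in U: u\co v\in N_0\text{ whenever }|v|\ge n\}\]
cover $U$, so some $A_n$ contains a coset $u_0U_1$ of an open subgroup $U_1$ of $U$. For $u\in U_1$ and $|v|\ge n$ we get
\[u\co v=u_0\co{u(v)}^{-1}(u_0u)\co v\in N_0^{-1}N_0.\]
Finitely many cosets $fU_1$ cover $B$, and $(fu)\co v=f\co{u(v)}\,u\co v$. So $N=N_0N_0^{-1}N_0$ works. The last claim follows using~(i).
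\end{proof}

\section{Automata on infinite trees}\label{sec:automata}
A \emph{tree word} is a map $t\colon X^*\to A$ to a finite alphabet. We write $t@v$ for the tree word $w\mapsto t(vw)$, which for portraits agrees with our earlier notation.

\begin{dfn}[Muller automata]
A \emph{Muller tree automaton} $\M=(Q,A,\delta,Q_i,Q_f)$ consists of a finite set $Q$ of states, an alphabet $A$, transitions $\delta\subseteq Q\times A\times Q^X$, initial states $Q_i\subseteq Q$ and a family $Q_f\subseteq2^Q$.

A \emph{run} with \emph{value} $t$ assigns a state $q_v$ and the letter $t(v)$ to each vertex $v$, so that $(q_v,t(v),(q_{vx})_{x\in X})\in\delta$. It is \emph{successful} if, along each ray, the set of states occurring infinitely often belongs to $Q_f$. It is \emph{accepting} if moreover $q_\epsilon\in Q_i$. The language \emph{recognized} by $\M$ is the set of values of accepting runs.
\end{dfn}

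We write $\LL_q$ for the set of values of successful runs starting in $q$. We may assume that every state occurs in some accepting run. A language is a \emph{sofic tree shift} if it is recognized by an automaton all of whose runs are accepting. A self-similar group $G$ is \emph{of finite type} if, for some $n$, it contains every isometry each of whose states agrees on $X^{n+1}$ with an element of $G$. Such a group is sofic, since an automaton can guess the labels on the next levels. It is also regularly branched, since $\St_G(n)$ is then branching.

We use the following theorems of Rabin~\cite{Rabin69,Rabin72}. Regular languages are effectively closed under Boolean operations. Their emptiness is decidable, as is the monadic second-order theory of $\T$. Every non-empty regular language contains a \emph{finite-state} tree word, meaning one with finitely many distinct subtrees $t@v$, and such a word can be computed.

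\begin{lem}\label{lem:operations}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $L_1,L_2\subseteq\Aut\T$ are regular, then so are $L_1L_2$ and $L_1^{-1}$, effectively. In particular, conjugation by a finite-state isometry preserves regularity.
\item A subset of $\Aut X^*$ is regular if and only if it is regular as a subset of $\Aut(X^m)^*$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) From transitions $(p,\alpha,(p_x))$ for $L_1$ and $(q,\beta,(q_x))$ for $L_2$, form the transition $((p,q),\alpha\beta,(p_{\beta(x)},q_x)_x)$. Impose the initial and acceptance conditions in each coordinate. By~\eqref{eq:basic}, the runs of this automaton are the maps $v\mapsto(p_{h(v)},q_v)$ with value $gh$, where $(p_v)$ and $(q_v)$ are runs with values $g$ and $h$. Since $h$ permutes the rays, the automaton recognizes $L_1L_2$. For $L_1^{-1}$ use the transitions $(p,\alpha^{-1},(p_{\alpha^{-1}(x)})_x)$. Finally, $\{c\}$ is regular when $c$ is finite-state.

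(ii) An automaton over $X^m$ can perform $m$ steps of an automaton over $X$ at once, storing the set of states visited on the way. Conversely, an automaton over $X$ can guess a transition over $X^m$ every $m$ levels, and verify it using auxiliary states that the acceptance condition ignores.
\end{proof}

If a successful run has state $q$ at $v$, we may replace its part on $vX^*$ by any successful run starting in $q$. The result is again successful. This \emph{grafting} is also the basic tool in~\cite{BN}. We use it to obtain finiteness statements that hold for every regular group.

\begin{lem}\label{lem:finite}
Let $G\le\Aut\T$ be regular. Then $[P_v(G):R_v(G)]$ is finite for all $v$. The sets $R_v(G)$, $P_v(G)$ and $\{g@u:g\in G,\ g(u)=v\}$ are regular, and only finitely many distinct sets arise as $u,v$ vary.
\end{lem}
\begin{proof}
Let $g\in G$. Replacing the subtree of its portrait at $v$ by $h$ yields $g\cdot\bigl(v*((g@v)^{-1}h)\bigr)$. This element lies in $G$ exactly when $h\in(g@v)R_v(G)$. In that case, let $q$ be the state at $v$ of a run accepting it. Grafting shows that
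\[h\in\LL_q\subseteq(g@v)R_v(G).\]
Hence each coset $(g@v)R_v(G)$ is a union of languages $\LL_q$. All the sets in the statement are unions of such cosets, and there are at most $2^{\#Q}$ unions of the $\LL_q$.
\end{proof}

The next lemma produces automata. It adapts the construction for closed groups in~\cite{BN}.

\begin{lem}\label{lem:cosets}
Let $V$ be a closed branching group, let $Z\subseteq\Aut\T$ satisfy $ZV=Z$, and let $\Sigma$ be the set of all states of elements of $Z$. Then $\Sigma V=\Sigma$. Suppose that $\Sigma/V$ is finite, and consider the automaton with stateset $\Sigma/V$ and transitions
\[\bigl(gV,\sigma_g,((g@x)V)_{x\in X}\bigr)\qquad(g\in\Sigma),\]
in which all runs are successful. Then $\LL_{gV}=gV$ for all $g\in\Sigma$.
\end{lem}
\begin{proof}
For $k\in V$ we have $(g@v)k=(g\,(v*k))@v$ and $v*k\in V$, so $\Sigma V=\Sigma$. Each $h\in gV$ is the value of the run $v\mapsto(h@v)V$.

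Conversely, let $t$ be the value of a run starting in $gV$. Obtain $t_n$ from $t$ by replacing the subtree at each $v\in X^n$ by an element of the coset that the run assigns to $v$. Applying~\eqref{eq:glue} from level $n-1$ up to the root gives $t_n\in gV$. Since $gV$ is closed, $t=\lim t_n$ belongs to it.
\end{proof}

Contraction will come from the following lemma. For countable languages it is essentially a theorem of Niwi\'nski~\cite{Niwinski}, and it is close to the description of regular languages on the second Borel level in~\cite{CMS}. We give a direct proof of the form we need.

\begin{lem}\label{lem:baire}
Let a regular language $L$ be covered by closed sets $Z_0,Z_1,\dots$. Then there are finite sets $I\subset\N$ and $W\subset X^*$ such that each $t\in L$ satisfies
\[t@v\in\bigcup_{i\in I,\,w\in W}Z_i@w\qquad\text{for almost all }v.\]
\end{lem}
\begin{proof}
Fix an automaton for $L$. For $q\in\Phi\in Q_f$, a \emph{$(q,\Phi)$-loop} is a pair $(\rho,u)$ such that $\rho$ is a successful run, $u\ne\epsilon$, the state of $\rho$ at $\epsilon$ and at $u$ is $q$, and the set of states on the path from $\epsilon$ to $u$ is $\Phi$. Given a sequence $(\rho_n,u_n)_{n\ge1}$ of such loops, start from $\rho_1$ and graft successively $\rho_{n+1}$ at $u_1\cdots u_n$. The limit run is successful: the states recurring along $u_1u_2\cdots$ form $\Phi$, and every other ray ends inside one of the $\rho_n$. Let $S_{q,\Phi}$ be the set of values of these limit runs.

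We claim that $S_{q,\Phi}$ lies in a single set $Z_i@w$. Let $\Lambda$ be the set of $(q,\Phi)$-loops, assumed non-empty, with the discrete topology. Fix an accepting run with state $q$ at a vertex $u_0$. Grafting the limit runs at $u_0$ and taking values defines a continuous map $\Lambda^\N\to L$. The space $\Lambda^\N$ is completely metrizable. By Baire's theorem, the preimage of some $Z_i$ contains all sequences that begin with certain loops $(\rho_1,u_1),\dots,(\rho_n,u_n)$. Then $S_{q,\Phi}\subseteq Z_i@(u_0u_1\cdots u_n)$, as claimed.

Call a state $p$ \emph{lateral} if, for some $q$ and $\Phi$, a $(q,\Phi)$-loop $(\rho,u)$ has state $p$ at a vertex $z$ incomparable with $u$. Grafting at $z$ gives another such loop, so $\LL_p\subseteq S_{q,\Phi}@z$. Hence the set
\[S=\bigcup_{q,\Phi}S_{q,\Phi}\ \cup\bigcup_{p\text{ lateral}}\LL_p\]
is covered by finitely many sets $Z_i@w$.

Now let $\rho$ be an accepting run with value $t$, and let $\xi$ be a ray. Let $\Phi$ be the set of states recurring along $\xi$, and choose $v$ on $\xi$ from which on only states of $\Phi$ occur on $\xi$. We check that $t@vz\in S$ for all $z$. If $vz$ lies on $\xi$ and has state $q$, then the rest of $\xi$ can be cut into $(q,\Phi)$-loops, so $t@vz\in S_{q,\Phi}$. Otherwise, choose $vu$ on $\xi$ with $|u|\ge|z|$ such that the restriction of $\rho$ to $vX^*$ forms a loop with $u$. Then $z$ is incomparable with $u$, so the state at $vz$ is lateral.

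By compactness of $X^\omega$, finitely many of the subtrees $vX^*$ so obtained contain almost all vertices.
\end{proof}

\section{Main results}\label{sec:main}
We begin with Theorem~\ref{thmA}. The point is that recurrence, up to finite index, follows from the other hypotheses.

\begin{thm}\label{thm1}
Let $G$ be a regular self-similar group. Then $G$ is regularly branched if and only if it is virtually recurrent. Both properties hold if $G$ is normalized by a level-transitive self-similar group, and in particular if $G$ is level-transitive.
\end{thm}
\begin{proof}
Write $P_v=P_v(G)$ and $R_v=R_v(G)$. We have seen that a regularly branched self-similar group is virtually recurrent. Conversely, if all $P_v$ have finite index in $G$, then by Lemma~\ref{lem:finite} the $R_v$ form a finite family of subgroups of finite index. Their intersection $K(G)$ then has finite index.

Now let $S$ be a level-transitive self-similar group normalizing $G$. Fix $x\in X$ and put $H=P_x\le G$. We must show that $[G:H]$ is finite.

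By Lemma~\ref{lem:finite} there is a vertex $w$ such that $P_w$ is minimal under inclusion among all the $P_v$. Since $P_{xw}=P_w(H)\le P_w$, minimality gives $P_w(H)=P_w(G)$. Put $n=|w|$.

The group $P_x(S)$ is level-transitive. It normalizes $H$ by~\eqref{eq:conj}, and it normalizes $G$ because it lies in $S$. Given $v\in X^n$, choose $s\in P_x(S)$ with $s(w)=v$. By~\eqref{eq:conj}, conjugation by $s@w$ takes $P_w(H)$ to $P_v(H)$ and $P_w(G)$ to $P_v(G)$. Therefore
\[P_{xv}=P_v\qquad\text{for all }v\in X^n.\]
In particular $R_{xv}$ has finite index in $P_v$. Since $xv*r=x*(v*r)$, we have $v*R_{xv}\le H$. So $H$ contains $\prod_{v\in X^n}v*R_{xv}$, which has finite index in $\prod_{v\in X^n}v*P_v$. The latter group contains $\St_G(n)$, and so $H$ has finite index in $G$.
\end{proof}

The next lemma gives the ``if'' directions of Theorems~\ref{thmB} and~\ref{thmC}. Its automaton combines the two automata of~\cite{BN}.

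\begin{lem}\label{lem:sufficient}
Let $\Gamma$ be an almost closed, compactly contracting self-similar group, and let $G$ be an almost closed, regularly branched subgroup of finite index in $\Gamma$. Then $G$ is regular.
\end{lem}
\begin{proof}
Put $K=K(G)$. By Lemma~\ref{lem:bounded}(ii), $G$ has a closed branching subgroup $V$ of countable index, and necessarily $V\le K$. Let $N\subseteq\Gamma$ be a bounded set witnessing contraction, and let $\Sigma$ be the set of states of elements of $NV$. It is bounded by Lemma~\ref{lem:uniform}(ii). So Lemma~\ref{lem:cosets} provides an automaton with finite stateset $\Sigma/V$.

Add a disjoint copy of the finite set $\Gamma/K$ of left cosets to the stateset. For each $g\in\Gamma$ add the transition $(gK,\sigma_g,((g@x)K)_x)$, and also $(gK,\sigma_g,((g@x)V)_x)$ if all $g@x$ lie in $\Sigma$. Take $Q_i=G/K$ and $Q_f=2^{\Sigma/V}$.

Given $g\in G$, choose $n\ge1$ with $g@v\in N$ for $|v|\ge n$. Assigning $(g@v)K$ to $v$ for $|v|<n$, and $(g@v)V$ for $|v|\ge n$, gives an accepting run with value $g$.

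Conversely, consider an accepting run with value $t$. By K\"onig's lemma, the vertices with state in $\Gamma/K$ form a finite subtree. At every other vertex $v$, Lemma~\ref{lem:cosets} shows that $t@v$ belongs to the coset assigned to $v$. By~\eqref{eq:glue} and $V\le K$, the same follows on the finite subtree, working from its leaves to the root. Thus $t\in G$.
\end{proof}

\begin{thm}\label{thm2}
An almost closed self-similar group $G$ is regularly branched and compactly contracting if and only if it is regular and virtually recurrent. If $G$ is level-transitive, the words ``and virtually recurrent'' may be omitted.
\end{thm}
\begin{proof}
By Theorem~\ref{thm1} and Lemma~\ref{lem:sufficient} with $\Gamma=G$, it remains to show that $G$ is compactly contracting when it is regular. Apply Lemma~\ref{lem:baire} to the cover of $G$ by the cosets $Z_i$ of a closed subgroup of countable index. Each set $Z_i@w$ is bounded by Lemma~\ref{lem:uniform}(i), and the claim follows.
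\end{proof}

We now drop self-similarity. Two ideas in the next proof are adapted from Nekrashevych~\cite[Chapter 2]{Nek}: the self-similar action attached to a virtual endomorphism, and the halving of word length by which one shows that contraction is independent of the basis.

\begin{thm}\label{thm3}
An almost closed level-transitive group $G\le\Aut\T$ is regular if and only if there are an integer $m\ge1$ and a finite-state $c\in\Aut\T$ such that, on the tree $(X^m)^*$, the group $c^{-1}Gc$ is regularly branched and has finite index in a compactly contracting self-similar group.
\end{thm}
\begin{proof}
The condition is sufficient by Lemmas~\ref{lem:sufficient} and~\ref{lem:operations}. Assume from now on that $G$ is regular.

\smallskip\noindent\emph{Step 1: a self-similar model.}
Fix a letter $0\in X$. The sequence $P_{0^n}(G)$ takes finitely many values and each term determines the next, so it is eventually periodic. Choose $m\ge1$ with $P_{0^m}(G)=P_{0^{2m}}(G)$, and put
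\[Y=X^m,\qquad o=0^m\in Y,\qquad H=P_o(G).\]
For the rest of the proof, vertices, lengths, self-similarity and branching refer to $Y^*$, while all isometries we construct lie in $\Aut\T$. The group $H$ is regular, level-transitive and almost closed, and $P_{o^n}(G)=P_{o^n}(H)=H$ for all $n\ge1$. By Lemma~\ref{lem:finite},
\[J=\bigcap_{n\ge1}R_{o^n}(G)\]
is a normal subgroup of finite index in $H$. By its definition, $o*J\le J$ and $o*J\le G$.

For $y\in Y$ choose $t_y\in H$ with $t_y(o)=y$, and put $s_y=t_y@o$. The equation
\[b=\prod_{y\in Y}y*(s_yb)\]
determines, level by level, an element $b\in\Aut\T$. Put $H'=b^{-1}Hb$ and $K=b^{-1}Jb$. If $h\in H$ and $h(y)=z$, then
\begin{equation}\label{eq:model1}
(b^{-1}hb)@y=b^{-1}s_z^{-1}(h@y)s_yb=b^{-1}\bigl((t_z^{-1}ht_y)@o\bigr)b\in H',
\end{equation}
because $t_z^{-1}ht_y$ fixes $o$. So $H'$ is self-similar. By~\eqref{eq:basic} we also have
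\begin{equation}\label{eq:model2}
y*K=b^{-1}t_y(o*J)t_y^{-1}b.
\end{equation}
The right-hand side lies in $K$, so $K$ is a branching subgroup of finite index in $H'$. By Lemma~\ref{lem:bounded}(ii), $H'$ has a closed branching subgroup $V'$ of countable index. Put $V=bV'b^{-1}\le H$.

The isometry $b$ need not be finite-state. In Steps 2 and 3 we find a finite-state element of $Vb$.

\smallskip\noindent\emph{Step 2: a contracting cocycle on $H$.}
For $v\in Y^n$ let
\[C_v=\{h@o^n: h\in H,\ h(o^n)=v\}.\]
This is a left coset of $H$ in $\Aut\T$, and $C_{o^n}=H$. There are finitely many such cosets by Lemma~\ref{lem:finite}. Moreover $C_{vy}=\{f@o:f\in C_v,\ f(o)=y\}$ depends only on $C_v$ and $y$. Choose $r_v\in C_v$ depending only on the coset $C_v$, with $r_v=1$ if $C_v=H$. For $h\in H$ we have $(h@v)C_v=C_{h(v)}$, so
\[h\co v=r_{h(v)}^{-1}(h@v)\,r_v\]
lies in $H$. This defines a cocycle on $H$.

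Let $\hat h$ be the tree word $v\mapsto(\sigma_{h@v},C_v,C_{h(v)})$. Its subtree $\hat h@v$ and the triple $(h@v,C_v,C_{h(v)})$ determine each other, and they determine $h\co{vw}$ for all $w$. The language $\{\hat h:h\in H\}$ is regular, since an automaton for $H$ can compute the last two coordinates from the root downwards. It is covered by the images of the cosets of $V$, which are compact. Lemma~\ref{lem:baire} gives a bounded $B_0\subseteq H$ and a finite $W\subset Y^*$ such that each $h\in H$ satisfies $h\co v\in\bigcup_{w\in W}B_0\co w$ for almost all $v$. This union is bounded, so Lemma~\ref{lem:uniform}(ii) applies. Let $N$ be the bounded set it provides.

We claim that for each bounded $D\subseteq H$ there are a bounded $D^+\subseteq H$ and an integer $k(D)\ge1$ such that, for all $h\in H$ and $v\in Y^*$,
\begin{equation}\label{eq:restart}
h\co v\in D\quad\Longrightarrow\quad h\co{vw}\in D^+\text{ for all }w,\ \text{ and }\ h\co{vw}\in N\text{ if }|w|\ge k(D).
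\end{equation}
The pair $(C_v,C_{h(v)})$ takes finitely many values, so we may treat one value $(C_u,C_{u'})$ at a time, with $u,u'\in Y^n$ fixed. Choose $e,e'\in H$ sending $o^n$ to $u,u'$, with states $r_u,r_{u'}$ at $o^n$ respectively. The group $P_{o^n}(V)$ is closed and of countable index in $P_{o^n}(H)=H$, so finitely many of its left cosets cover $D$. Hence there is a bounded set $B\subseteq H$ of elements fixing $o^n$ with $D\subseteq B@o^n$.

If $h\co v\in D$, pick $f\in B$ with $f@o^n=h\co v$. Then $e'fe^{-1}$ sends $u$ to $u'$, and its state at $u$ is $r_{u'}h\co vr_u^{-1}=h@v$. So $h\co{vw}=(e'fe^{-1})\co{uw}$ for all $w$. Now~\eqref{eq:restart} follows from Lemma~\ref{lem:uniform}(ii) for the bounded set $e'Be^{-1}$.

\smallskip\noindent\emph{Step 3: a finite-state element of $Vb$.}
Put $E=N\cup(V\cup\{t_y:y\in Y\})^+$, which contains $1$, and put $k=k(E^2)$. Call a pair $(h,v)\in H\times Y^*$ \emph{short} if $h\co{vw}\in E$ for all $w$. Let $\ell(h,v)$ be the least $l\ge1$ such that $h=f_1\cdots f_l$ with all pairs $(f_j,\,f_{j+1}\cdots f_l(v))$ short, or $\infty$ if there is none. If $\ell(h,v)\le l$, then $h\co v\in E^l$. Furthermore,
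\begin{equation}\label{eq:length}
\begin{gathered}
\ell(gh,v)\le\ell(g,h(v))+\ell(h,v),\qquad \ell(h,vw)\le\ell(h,v),\\
\ell(h,vw)\le\lceil\ell(h,v)/2\rceil\quad\text{if }|w|\ge k.
\end{gathered}
\end{equation}
The first two inequalities are immediate. For the third, group the factors in pairs: if $(f,f'(u))$ and $(f',u)$ are short, then $(ff')\co u\in E^2$, so by~\eqref{eq:restart} the pair $(ff',uw')$ is short whenever $|w'|\ge k$.

Let $g_0\in V$ and $v=y_1\cdots y_n\in Y^n$. For $1\le i\le n$ choose $g_i\in H$ fixing $o^{i-1}$ with $g_i@o^{i-1}=t_{y_i}$, and put $h_i=g_0g_1\cdots g_i$. Then
\begin{equation}\label{eq:states}
(g_0b)@(y_1\cdots y_i)=(h_i@o^i)\,b.
\end{equation}
This is clear for $i=0$. For the inductive step put $a=h_{i-1}@o^{i-1}$, so that $at_{y_i}=h_i@o^{i-1}$. Then $(ab)@y_i=(a@y_i)s_{y_i}b=((at_{y_i})@o)\,b=(h_i@o^i)\,b$.

The pairs $(g_0,\epsilon)$ and $(g_i,o^{i-1})$ are short, because $g_0\co\epsilon=g_0$ and $g_i\co{o^{i-1}}=t_{y_i}$. For $j<i$, the element $g_{j+1}\cdots g_i$ fixes $o^j$, so it sends $o^i$ to a vertex $o^jw$ with $|w|=i-j$. It follows that $\ell(g_{j+1}\cdots g_i,o^i)\le i-j$, and that
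\[\ell(h_i,o^i)\le\ell(h_j,o^jw)+i-j.\]
We deduce by induction that $\ell(h_i,o^i)\le2k$. For $i\le k$, taking $j=0$ gives the bound $1+k$. For $i>k$, taking $j=i-k$ and using~\eqref{eq:length} gives the bound $\lceil\ell(h_{i-k},o^{i-k})/2\rceil+k\le2k$.

By~\eqref{eq:states}, every state of every element of $Vb$ thus lies in $\bigcup_u r_uE^{2k}b$. There are finitely many $r_u$, and $E^{2k}$ is bounded, so this set is covered by finitely many sets $aVb=abV'$. Lemma~\ref{lem:cosets}, applied to $V'$ and $Z=bV'$, shows that $Vb=bV'$ is a regular language. Hence it contains an element $b_1$ that is finite-state over $Y$, and therefore over $X$.

\smallskip\noindent\emph{Step 4: conclusion.}
Since $b_1\in Hb$, we have $b_1^{-1}Hb_1=H'$ and $b_1^{-1}Jb_1=K$. In particular $H'$ is regular, by Lemma~\ref{lem:operations}, and so compactly contracting, by Theorem~\ref{thm2}. Let
\[\Gamma=\{f\in\Aut\T: f@y\in H'\text{ for all }y\in Y\}.\]
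We have $K^Y\le H'\le\Gamma$, and $K^Y$ has finite index in $\Gamma$. All states of elements of $\Gamma$ at vertices other than the root lie in $H'$. So $\Gamma$ is self-similar, almost closed and compactly contracting.

For each $y\in Y$, the set $\{g@o:g\in G,\ g(o)=y\}$ is non-empty and regular. We may therefore choose $t'_y\in G$ with $t'_y(o)=y$ and $t'_y@o$ finite-state. Then
\[c=\prod_{y\in Y}y*\bigl((t'_y@o)\,b_1\bigr)\]
is finite-state. The computations~\eqref{eq:model1} and~\eqref{eq:model2} now give, for $g\in G$ and $y\in Y$,
\[(c^{-1}gc)@y=b_1^{-1}\bigl(((t'_{g(y)})^{-1}gt'_y)@o\bigr)b_1\in H',\qquad y*K=c^{-1}t'_y(o*J)(t'_y)^{-1}c\le c^{-1}Gc.\]
Thus $K^Y\le c^{-1}Gc\le\Gamma$. Since $K^Y$ is branching and has finite index in $\Gamma$, the proof is complete.
\end{proof}

If $G$ is regular and level-transitive but not almost closed, one can still define $\Gamma$ and $c$, with $b$ in place of $b_1$. So \emph{every} regular level-transitive group is conjugate to a regularly branched subgroup of finite index in a self-similar group on some $(X^m)^*$.

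\begin{exa}\label{ex:mc}
One cannot always take $m=1$ in Theorem~\ref{thm3}. Let $\#X=3$, and let $G$ consist of the isometries whose labels on even levels are even permutations. It is closed, level-transitive and regular. Put $\lambda_n=\log[G:\St_G(n)]$. If $m=1$ were possible, a conjugate of $G$ would contain a group $K$ and its subgroup $K^X$ with finite index, and $\lambda_{n+1}-3\lambda_n$ would be bounded. But this difference equals $\log3-(\log2)\sum_{i=1}^n(-3)^i$.

Nor can one always take $c=1$. Let $X=\{0,1\}$ and identify $X^\omega$ with the $2$-adic integers. Let $a$ be the isometry adding $1$, and let $F$ be the group of isometries with almost all labels trivial. Put $f=1*a$ and $G=fFf^{-1}$, a countable level-transitive regular group. For all $m\ge1$ we have $P_{0^m}(G)=F$ and $P_{f(1^m)}(G)=aFa^{-1}$. If $c=1$ were possible, these two groups would be commensurable. But the orbits of $0$ under them are $\{0,1,2,\dots\}$ and $\{0,-1,-2,\dots\}$. So their intersection fixes $0$, and has infinite index in $F$.
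\end{exa}

\begin{thm}\label{thm4}
If $\#X=2$, every regular self-similar group is regularly branched. If $\#X\ge3$, then for each $n$ there is a closed self-similar group, transitive on $X^n$, which is a sofic tree shift but is neither regularly branched nor of finite type.
\end{thm}
\begin{proof}
Let $\#X=2$. A finite group is regularly branched over the trivial subgroup. An infinite self-similar group $G$ is known to be level-transitive~\cite{BGK}, so Theorem~\ref{thm1} applies. We recall the argument. Take $1\ne g\in\St_G(n)$ and a shortest vertex at which $g$ has a non-trivial label, and write it as $uv$ with $|v|=n$. Then $g@u\in G$ fixes $v$ and exchanges its two children. So transitivity on $X^n$ implies transitivity on $X^{n+1}$.

Now let $X$ contain distinct letters $0,1,2$. Let $G_0$ consist of the isometries whose labels lie in $\langle(1\,2)\rangle$ at the vertices $0^j$, $j\ge0$, and are trivial elsewhere. It is a closed self-similar group isomorphic to $(\mathbb Z/2)^\N$. The group
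\[G_n=\{g\in\Aut\T: g@v\in G_0\text{ for all }v\in X^n\}\]
is closed, self-similar and transitive on $X^n$, and $G_0\le G_1\le\cdots$.

Consider the automaton with states $e,q_0,\dots,q_n$ and transitions
\[(e,1,(e,\dots,e)),\qquad(q_0,\alpha,(q_0,e,\dots,e)),\qquad(q_j,\beta,(q_{j-1},\dots,q_{j-1})),\]
for $\alpha\in\langle(1\,2)\rangle$, $\beta\in\Sym(X)$ and $1\le j\le n$, where the first coordinate of a tuple corresponds to the letter $0$. Declare all runs accepting. Then $\LL_e=\{1\}$ and $\LL_{q_j}=G_j$, so $G_n$ is sofic. However, $G_n$ is infinite and $P_{0^n1}(G_n)$ is trivial. So $G_n$ is not virtually recurrent, hence neither regularly branched nor of finite type.
\end{proof}

We end with the two corollaries stated in the introduction.

\begin{proof}[Proof of Corollary~\ref{corE}]
The countable case is Theorem~\ref{thm2} with $U=1$. Let $G$ be closed. Finite type implies sofic, sofic implies regular, and regular implies regularly branched by Theorem~\ref{thm1}.

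The remaining implication goes back to~\cite{Sunic}, and we include its proof. By Lemma~\ref{lem:bounded}(ii), some $\St_G(n)$ is branching. Let $L$ be the set of isometries all of whose states agree on $X^{n+1}$ with elements of $G$. We show by induction on $j\ge n+1$ that each $t\in L$ agrees on $X^j$ with an element of $G$. Choose $g\in G$ agreeing with $t$ on $X^{n+1}$, and $g_x\in G$ agreeing with $t@x\in L$ on $X^j$. Then $g_x\in(g@x)\St_G(n)$. By~\eqref{eq:glue}, the isometry with root label $\sigma_t$ and states $g_x$ lies in $G$, and it agrees with $t$ on $X^{j+1}$. Since $G$ is closed, $L=G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corF}]
Let $L\subseteq\Aut\T$ be the recognized language. Using the emptiness test, discard the states that occur in no accepting run. The set $L$ is a group if and only if $L\neq\emptyset$ and $LL^{-1}\subseteq L$, which is decidable by Lemma~\ref{lem:operations}. It is self-similar if and only if $\LL_q\subseteq L$ for all $q$. It is level-transitive if and only if for every $v$ some $g\in L$ satisfies $\sigma_{g@u}(x)=0$ for all prefixes $ux$ of $v$, where $0\in X$ is fixed; this is a monadic second-order sentence. When these three conditions hold, $L$ is regularly branched by Theorem~\ref{thm1}.

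To compute $K=K(L)$, put $Q(\epsilon)=Q_i$ and
\[Q(vx)=\{q_x:(q,1,(q_y)_{y\in X})\in\delta,\ q\in Q(v),\ 1\in\LL_{q_y}\text{ for all }y\ne x\}.\]
Then $R_v(L)=\bigcup_{q\in Q(v)}\LL_q$. The finitely many sets $Q(v)$ can be listed from this recursion, which yields an automaton for $K=\bigcap_vR_v(L)$. Finally, start with $F=\{1\}$ and, as long as $FK\ne L$, add to $F$ a finite-state element of the regular language $L\setminus FK$. This process stops with $\#F=[L:K]$.
\end{proof}

\end{document}
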